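\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\A{\mathcal A}\def\cC{\mathcal C}\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cS{\mathcal S}
\def\SH{\mathrm{SH}}\def\HF{\mathrm{HF}}\def\GH{\mathrm{GH}}\def\Spec{\mathrm{Spec}}
\def\ep{\varepsilon}\def\tt{\mathsf t}

\begin{document}

\title[A chain model for equivariant symplectic homology]{A chain model for positive $S^1$-equivariant symplectic homology of toric domains in $\mathbb C^n$, and asymptotics of Gutt--Hutchings capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
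We prove Irie's conjecture on a chain model for positive $S^1$-equivariant symplectic homology of star-shaped toric domains in $\C^2$, and extend it to all compact toric subsets of $\C^n$. We deduce sharp linear bounds on the Gutt--Hutchings capacities of all star-shaped toric domains. We also show that $\lim_{k\to\infty}c_k^{\GH}(X)/k$ exists, and compute it, when the star-shaped domain $X\subset\C^n$ is only invariant under rotations of $n-1$ coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and give $\C^n$ its standard symplectic form. By a star-shaped domain we mean a compact domain which contains the origin in its interior and whose boundary is smooth and transverse to the radial vector field. Put $\mu(z):=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. For a compact set $\Omega\subset(\R_{\ge0})^n$ we write $X_\Omega:=\mu^{-1}(\Omega)$. A star-shaped domain of this form is called toric.

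Gutt--Hutchings \cite{GH} used filtered $S^1$-equivariant symplectic homology $\SH^{S^1,[a,b)}_*(X)$ \cite{Vi,BO} to define capacities $(c^{\GH}_k(X))_{k\ge1}$. They computed these for convex and concave toric domains, and found that $c_k^{\GH}/k$ converges for such domains. The analogous limit for Ekeland--Hofer capacities is discussed in \cite{CHLS}. Faisal--Li \cite{FL} proved that $c_k^{\GH}/k$ is at least the Lagrangian capacity.

Irie \cite{Ir} attached to every star-shaped toric domain $X_\Omega\subset\C^2$ a filtered complex built from singular chains in the complement of $\Omega$. He conjectured that it computes $\SH^{S^1,[a,b)}_*(X_\Omega)$ for $0<a<b\le\infty$ (\cite{Ir} Conjecture 2.5), and showed that the convergence of $c_k^{\GH}(X_\Omega)/k$ would follow. A related model for convex toric domains is due to Siegel \cite{Si}, and Liang \cite{Li} treated cylindrical contact homology of monotone toric domains in $\C^2$. The closest earlier work is that of Li--Zhang \cite{LZ}. They extended the model to all dimensions and proved that it computes the equivariant Chiu--Tamarkin complex, an invariant from microlocal sheaf theory. They deduced the inequalities (\ref{eq_intro}) below for the corresponding sheaf-theoretic capacities. The equivariant comparison of their invariant with Floer theory is left as a conjecture in \cite{LZ}, so their results do not decide Irie's conjecture.

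In this paper we prove Irie's conjecture, in every dimension and for every compact $\Omega$ (Theorem \ref{thm_main}). It follows that every star-shaped toric domain satisfies
\begin{equation}\label{eq_intro}
k\,\alpha(\Omega)\le c_k^{\GH}(X_\Omega)\le(k+n-1)\,\alpha(\Omega),\qquad \alpha(\Omega):=\max_{x\in\Omega}\min_i x_i .
\end{equation}
We then go beyond toric domains. If a star-shaped domain $X$ is a union of fibers of a map with Poisson commuting components (standard at infinity), we bound $\limsup c_k^{\GH}(X)/k$ by the supremum of the displacement energies of these fibers (Theorem \ref{thm_fiber}). As a result, the limit exists and has an explicit formula whenever $X$ is invariant under rotations of $n-1$ coordinates (Theorem \ref{thm_one}). We do not settle whether the limit exists for all star-shaped domains.

Our argument uses no sheaves. We first replace Floer homology by the homology of sublevel sets in a space of trigonometric polynomials. This idea goes back to Conley--Zehnder \cite{CZ}; comparisons of Floer and Morse complexes on $\C^n$ appear in \cite{AK,GR}, and we prove the version that we need. Next we replace the average of $h\circ\mu$ along a loop by the value of $h$ at the average of $\mu$. Such averages are familiar from the vortex equations \cite{Fr}. The resulting sublevel sets can be computed by hand. The complex $K$ which appears on the way is essentially dual to the model of \cite{LZ}. Theorem \ref{thm_fiber} uses a version of Varolgunes' Mayer--Vietoris property \cite{Va}, which we derive from the same finite-dimensional picture.

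Section 2 defines the model and identifies its homology. Section 3 contains the results on capacities.

{\bf Conventions.}
Coefficients are rational, $C_*$ denotes singular chains, and $S^1=\R/\Z$. For an $S^1$-space $Y$ we put $C^{S^1}_*(Y):=C_*(Y\times_{S^1}S^\infty)$. We write $\Q[u^{-1}]$ for $\Q[u^{\pm1}]/u\Q[u]$, with $\deg u=-2$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $e_I:=\sum_{i\in I}e_i$. For $m\in\Z^n$ we put $|m|:=\sum_i m_i$ (a signed sum). Inequalities between tuples are componentwise.

\section{A chain model}

\subsection{Definition of the model}

Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n$. We identify $m\in\Z^n$ with $\sum_i m_i\xi_i$ and put $\Lambda_m:=\Lambda/(m\wedge\Lambda)$.

A \emph{coefficient system} $\cC$ is a family of chain complexes $\cC(m)$, $m\in\Z^n$, with commuting chain maps $\iota_i:\cC(m)\to\cC(m-e_i)$. We associate to it the complex
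\begin{gather*}
D(\cC):=\bigoplus_{m\in\Z^n\setminus(\Z_{\le0})^n}\cC(m)\otimes\Lambda_m,\qquad \deg(c\otimes\omega):=\deg c+\deg\omega+2|m|-n,\\
d(c\otimes\omega):=\partial c\otimes\omega+(-1)^{\deg c}\sum_i\iota_ic\otimes(\xi_i\wedge\omega).
\end{gather*}
Terms with $m-e_i\le0$ are omitted. The map $d$ is well defined because $\xi_i\wedge m=\xi_i\wedge(m-e_i)$. The filtration by $\deg\omega$ is finite. Hence a map of coefficient systems which is a quasi-isomorphism for each $m$ induces a quasi-isomorphism on $D$.

\begin{defn}
Let $B:=(\R_{>0})^n$ and $B(c:m):=\{x\in B\mid m\cdot x<c\}$. For a compact set $\Omega\subset(\R_{\ge0})^n$, let $U_\Omega:=B\setminus\Omega$ and $U_\Omega(c:m):=U_\Omega\cap B(c:m)$. For $0<a<b\le\infty$ we define
\[
C^{\Omega,[a,b)}_*:=D_{*-1}\big(m\mapsto C_*(U_\Omega(b:m),U_\Omega(a:m))\big),
\]
where the maps $\iota_i$ are induced by inclusions.
\end{defn}

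\begin{rem}
For $n=2$, the space $\Lambda_m$ has the basis $1,\theta$, where $m\wedge\theta=\xi_1\wedge\xi_2$. In $\Lambda_m$ one has $\xi_1=-m_2\theta$ and $\xi_2=m_1\theta$. Sending $1,\theta$ to the generators of $H_0(S^1),H_1(S^1)$ identifies $C^{\Omega,[a,b)}_*$ with the complex of \cite{Ir} Section 2.1, including gradings and signs.
\end{rem}

\subsection{Relation to $S^1$-equivariant symplectic homology}

The action of a loop $\gamma(t)=\sum_j\gamma_je^{2\pi\sqrt{-1}jt}$ in $\C^n$ is
\[
\A_H(\gamma):=\pi\sum_jj|\gamma_j|^2-\int_0^1H(\gamma(t))\,dt .
\]
We call $H\in C^\infty(\C^n)$ \emph{admissible} if it equals $c\pi|z|^2+c'$ outside a compact set, with slope $c\in\R_{>0}\setminus\Z$. The set $\Spec(H)$ of critical values of $\A_H$ is compact and nowhere dense. If $a<b\le\infty$ are not in $\Spec(H)$, we call $(H,a,b)$ an admissible triple. It has equivariant Floer homology $\HF^{S^1,[a,b)}_*(H)$, which is finite-dimensional in each degree. The grading gives degree $n$ to the origin for $H=\ep\pi|z|^2$. There are continuation maps for $(H,a,b)\le(H',a',b')$.

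For a compact set $X\subset\C^n$, following \cite{FH}, put
\[
\SH^{S^1,[a,b)}_*(X):=\varinjlim\ \HF^{S^1,[a',b')}_*(H),
\]
where the limit is over admissible triples with $H|_X<0$, $a'<a$ and $b'<b$. These groups are invariant under compactly supported Hamiltonian diffeomorphisms. For star-shaped domains they are the usual groups, and the maps given by inclusions $X'\subset X$ are the transfer maps. Indeed, this is how the transfer maps are constructed, with a large ball as the ambient domain; see \cite{CO} Sections 5.1 and 8.2, and \cite{GH} Section 7.

\begin{thm}\label{thm_main}
For all compact $\Omega\subset(\R_{\ge0})^n$ and $0<a<b\le\infty$ there are graded isomorphisms
\[
H_*(C^{\Omega,[a,b)})\cong\SH^{S^1,[a,b)}_*(X_\Omega).
\]
They commute with the maps on both sides associated to $a\le a'$, $b\le b'$ and $\Omega'\subset\Omega$. In particular, Conjecture 2.5 of \cite{Ir} is true.
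\end{thm}

The proof occupies the rest of this section.

\subsection{Finite-dimensional reduction}

Let $V_N$ be the space of loops with $\gamma_j=0$ for $|j|>N$, and let $P_N$ be the $L^2$-projection onto it. Put $d_N:=\dim_\C V_N=n(2N+1)$.

We call a smooth map $F:\C^n\to\R^r$ \emph{involutive} if the following hold:
\begin{itemize}
\item its components Poisson commute;
\item each component is a quadratic form outside a compact set;
\item $\ell\circ F=\pi|z|^2$ outside a compact set, for some linear function $\ell$.
\end{itemize}
The main example is $\mu$. Let $\Delta$ be the closed convex hull of $F(\C^n)$. Inequalities between functions on $\R^r$ are meant on $\Delta$. We call $h$ \emph{admissible} if $h-c\ell-c'\in C_c^\infty(\R^r)$ for some $c\in\R_{>0}\setminus\Z$ and $c'\in\R$.

If $\Omega$ is compact, the functions $h\circ F$ with $h|_\Omega<0$ are cofinal among admissible Hamiltonians which are negative on $F^{-1}(\Omega)$. To see this, take $c\ell+c'$ with large constants and cut it down to a small negative constant near $\Omega$.

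For a continuous function $g$ on $\Delta$, define
\[
\bar F(\gamma):=\int_0^1F(\gamma(t))\,dt,\qquad W_N(g):=\{\gamma\in V_N\mid\A_0(\gamma)<g(\bar F(\gamma))\}.
\]

\begin{lem}\label{lem_spec}
Let $h$ be admissible and $\Phi_\lambda:=(1-\lambda)\A_{h\circ F}+\lambda(\A_0-h\circ\bar F)$ for $0\le\lambda\le1$. Let $Z$ be an open neighborhood of $\Spec(h\circ F)$. There is $\ep>0$ such that, for all $\lambda$ and all large $N$, the $L^2$-gradient of $\Phi_\lambda|_{V_N}$ has norm at least $\ep$ wherever $\Phi_\lambda\notin Z$.

The same holds for $\A_H$ and its critical values, if $H$ is an admissible Hamiltonian plus a compactly supported time-periodic function.
\end{lem}
\begin{proof}
The difference between $\Phi_\lambda$ and $\A_0-c\pi\|\gamma\|_{L^2}^2$ is bounded, and its gradient is bounded in $L^2$. Here we use that $(h-c\ell-c')\circ\bar F$ is supported where $\|\gamma\|_{L^2}$ is bounded, and that $\nabla F_i$ grows at most linearly.

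Since $c\notin\Z$, a sequence of points in $V_N$ with $N\to\infty$ and gradients tending to zero is bounded in $H^1$. A subsequence converges in $C^0\cap H^{1/2}$ to a critical point $\gamma$ of some $\Phi_\lambda$ on the full loop space, and the values converge. At each time, $\dot\gamma$ is a linear combination of the Hamiltonian vector fields of the $F_i$. Thus $F(\gamma(t))\equiv\bar F(\gamma)$, so $\gamma$ is a critical point of $\A_{h\circ F}$ with the same value. The first part of this argument also proves the assertion on $\A_H$.
\end{proof}

In particular, for large $N$ the sublevel sets of these functions on $V_N$ keep their (equivariant) homotopy type as the level moves in an interval disjoint from $Z$.

\begin{prop}\label{prop_floer}
Fix $q\in\Z$ and finitely many admissible triples $(H,a,b)$. For all large $N$ there are isomorphisms
\[
\HF^{S^1,[a,b)}_q(H)\cong H^{S^1}_{q+d_N}\big(V_N\cap\{\A_H<b\},\,V_N\cap\{\A_H<a\}\big)
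\]
under which the continuation maps between the given triples are induced by inclusions.
\end{prop}
\begin{proof}
\emph{Step 1: the equations.} We use the construction of \cite{BO} Section 2 and \cite{GH} Section 5. Let $f$ be the standard Morse function on $\C P^M$, pulled back to $S^{2M+1}$. One perturbs $H$ on a compact set to a family $H_w(t,z)$, $w\in S^{2M+1}$, which is invariant under simultaneous rotation of $t$ and $w$. The generators are $S^1$-orbits of pairs $(w,\gamma)$, where $w$ is critical for $f$ and $\gamma$ is critical for $\A_{H_w}$. The differential counts pairs consisting of a gradient line $w(s)$ of $f$ and a solution $v$ of Floer's equation for $H_{w(s)}$. A continuation map counts such pairs for a small perturbation of a monotone convex interpolation from $H$ to $H'$, which takes place in $|s|\le1$.

Since $H$ has bounded Hessian, the degrees of the orbits are bounded, and Morse indices on $V_N$ differ from $d_N$ by a bounded amount. So we can fix one large $M$, independent of $N$, and use $S^{2M+1}$ instead of $S^\infty$ on both sides.

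We take the standard complex structure. For generic perturbations, all generators are nondegenerate and all solutions are regular. For $s$-independent equations this is \cite{FHS} Theorem 5.1. In the other cases the perturbation can be localized in $s$, either directly or through the injective curve $[w(s)]$. We take the perturbations so small that no solution crosses the given action levels upwards.

Each Floer equation is the case $N=\infty$ of
\begin{equation}\tag{$E_N$}
\partial_sv=\sqrt{-1}\,\partial_tv+2\pi c(s)v+P_N\,g(s,t,P_Nv).
\end{equation}
Here $c(s)$ is nondecreasing and is a non-integer constant on each component of $\{|s|\ge1\}$. The map $g$ is bounded together with all its derivatives. For large finite $N$, the modes $|j|>N$ of a bounded solution vanish, and $(E_N)$ is the negative gradient equation of the $s$-dependent action on $V_N$.

\emph{Step 2: uniform bounds.} The Fourier coefficients satisfy $\dot v_j=-2\pi(j-c(s))v_j+g_j$. A bounded solution is obtained by integrating from $-\infty$ if $j>c(-\infty)$, and from $+\infty$ if $j<c(+\infty)$. Since $c$ is nondecreasing, at least one of these applies to each $j$. If both do, use the first for $s\le0$ and the second for $s\ge0$. The resulting kernel has norm at most $C|s-s'|^{-3/4}e^{-|s-s'|/C}$ as an operator $H^p(S^1)\to H^{p+3/4}(S^1)$. Hence
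\[
\sup_s\|v(s)\|_{H^{p+3/4}}\le C\sup_s\|g(s,\cdot,P_Nv(s))\|_{H^p}.
\]
Start with $p=0$, and use that composition with $g$ preserves bounded sets of $H^p$ for $p>1/2$. We obtain $C^\infty$-bounds on all bounded solutions, independent of $N$.

\emph{Step 3: comparison of counts.} The operator $1-P_N:H^1\to L^2$ has norm $O(1/N)$. So, along maps with the above bounds, $(E_N)$ converges to $(E_\infty)$ and the linearizations converge in the operator norm from $H^1$ to $L^2$. The same is true for the stationary equations. By Step 2 and the implicit function theorem, for large $N$ the generators for $(E_N)$ correspond bijectively to those for $(E_\infty)$. Their actions converge. Their Hessians are uniformly invertible, so solutions decay near them at a uniform exponential rate.

It follows that any sequence of nontrivial solutions with $N\to\infty$ and fixed asymptotics has a subsequence converging to a broken solution of $(E_\infty)$. By regularity, there is no such sequence if the expected dimension is negative. If it is zero, the limit is unbroken, and after subtracting the asymptotics the convergence is in $H^1(\R\times S^1)$. The implicit function theorem now gives, for large $N$, a bijection between the rigid solutions of $(E_N)$ and those of $(E_\infty)$. It also shows that the former are regular.

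The degree and orientation line of an orbit are defined by an operator on $\R\times S^1$ which interpolates between its Hessian and that of $\A_{\ep\pi|z|^2}$. This operator too is the norm limit of its truncations. Each truncated operator is the direct sum of an operator on $V_N$-valued paths and an invertible operator on the higher modes. The negative space of $\A_{\ep\pi|z|^2}$ in $V_N$ is complex, of real dimension $n+d_N$. Therefore the Morse index is the degree plus $d_N$, and the orientation line is that of the negative eigenspace in $V_N$, compatibly with gluing. So the bijection preserves signs.

\emph{Step 4: Morse theory.} The Floer complexes and continuation maps thus coincide with those of gradient-like vector fields on $V_N\times_{S^1}S^{2M+1}$. A further small perturbation makes these fields Morse--Smale without changing the counts. By Lemma \ref{lem_spec} the fields cross the levels $\A_H=a,b$ downwards, and $\A_H$ decreases at a definite rate outside a compact set. Hence the Morse complex in the window $[a,b)$ computes the homology of the pair of sublevel sets \cite{Sa}. A continuation map is the chain map induced by the flow from $s=-1$ to $s=1$ (\cite{AS} Appendix A). Since the interpolation is monotone, this flow is homotopic to the inclusion as a map of pairs, after the target levels are raised slightly.
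\end{proof}

\begin{prop}\label{prop_mean}
Fix $q\in\Z$ and finitely many admissible triples $(h\circ F,a,b)$. For all large $N$ there are isomorphisms
\[
\HF^{S^1,[a,b)}_q(h\circ F)\cong H^{S^1}_{q+d_N}\big(W_N(h+b),W_N(h+a)\big),
\]
compatible with the maps associated to $(h,a,b)\le(h',a',b')$. Here $W_N(h+\infty):=V_N$.
\end{prop}
\begin{proof}
We have $V_N\cap\{\Phi_1<a\}=W_N(h+a)$. Choose $\ep>0$ so that, for each given triple, the levels are at distance more than $3\ep$ from $\Spec(h\circ F)$. The function $\Phi_1-\Phi_0$ is bounded, so we can subdivide $[0,1]$ such that $|\Phi_\lambda-\Phi_{\lambda'}|<\ep$ for consecutive $\lambda,\lambda'$. In $V_N$ we then have
\[
\{\Phi_{\lambda'}<a-\ep\}\subset\{\Phi_\lambda<a\}\subset\{\Phi_{\lambda'}<a+\ep\}\subset\{\Phi_\lambda<a+2\ep\}.
\]
By Lemma \ref{lem_spec}, both composites of two consecutive inclusions are equivalences for large $N$. Hence the inclusions
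\[
\{\Phi_\lambda<a\}\subset\{\Phi_{\lambda'}<a+\ep\}\supset\{\Phi_{\lambda'}<a\}
\]
induce isomorphisms in both ordinary and equivariant homology. The same holds at level $b$. These zigzags are natural because $\Phi_\lambda$ is decreasing in $h$. Now apply Proposition \ref{prop_floer}.
\end{proof}

\subsection{Relative homologies of sublevel sets}

Now let $F=\mu$. Fix an admissible $h$ and real numbers $a<b$. Let $L$ bound the first partial derivatives of $h$. Define
\[
O_m(g):=\{x\in B\mid m\cdot x<g(x)\},\qquad \cC_{h,a,b}(m):=C_*(O_m(h+b),O_m(h+a)).
\]
We abbreviate $\cC_{h,a,b}$ to $\cC$. If $m_i<-L$, translation in the direction $e_i$ decreases $m\cdot x-h(x)$ at a uniform rate. Therefore
\begin{equation}\label{eq_acyclic}
\cC(m)\text{ is acyclic if $m_i<-L$ for some $i$.}
\end{equation}

\begin{prop}\label{prop_toric}
Suppose $h>-a$. For each $q$ and all large $N$ there is an isomorphism
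\[
H^{S^1}_{q+d_N}\big(W_N(h+b),W_N(h+a)\big)\cong H_q(D(\cC_{h,a,b})).
\]
For fixed $N$ it is natural in $(h,a,b)$.
\end{prop}
\begin{proof}
Take $N>L$, and let $P:=\Z^n\cap[-N,N]^n$. All maps below will be natural in $(h,a,b)$.

\emph{Step 1: loops with no zero component.} Let $V^\circ\subset V_N$ consist of the loops none of whose $n$ components vanishes identically, and put $W^\circ(g):=W_N(g)\cap V^\circ$. Using $\bar\mu$ we write $V^\circ=B\times S$, where $S$ is a product of $n$ spheres. Let $\nu_i(\gamma)$ be the lowest frequency in the $i$-th component. For $m\in P$, the set $G_m:=\{\nu\le m\}$ is open in $S$. Since $\nu\cdot\bar\mu\le\A_0$,
\[
W^\circ(g)\subset\widehat W(g):=\{\nu\cdot\bar\mu<g(\bar\mu)\}=\bigcup_{m\in P}O_m(g)\times G_m .
\]
Consider the equivariant flow which multiplies $\gamma_j$ by $e^{-sj}$ and then rescales each component so as to preserve $\bar\mu$. It preserves $\nu$. It decreases the mean frequency of each component to $\nu_i$, so it decreases $\A_0$ to $\nu\cdot\bar\mu$. Thus both sets are forward invariant, and every compact subset of $\widehat W(g)$ flows into $W^\circ(g)$. Hence the inclusion is an isomorphism in equivariant homology.

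\emph{Step 2: a cubical resolution.} For a functor $E$ from the poset $P$ to chain complexes, define
\[
\cK(E):=\bigoplus_{m,\;m-e_I\in P}\cC(m)\otimes E(m-e_I),
\]
with the summand $(m,I)$ raised in degree by $|I|$. The differential is the internal one plus the boundary operator of the cube $[m-e_I,m]$. Its two faces in a direction $i\in I$ are $(m-e_i,I\setminus i)$ and $(m,I\setminus i)$. They are reached by $\iota_i$ and by the structure map of $E$, respectively. The functor $\cK$ is exact and preserves quasi-isomorphisms.

We claim that for $E_1(m):=C_*^{S^1}(G_m)$ the complex $\cK(E_1)$ computes $H^{S^1}_*(\widehat W(h+b),\widehat W(h+a))$. It suffices to treat a single function $g$. By Eilenberg--Zilber, we may replace the summands by $C_*^{S^1}(O_m(g)\times G_{m-e_I})$. Fix a singular simplex of $B\times(S\times_{S^1}S^\infty)$. Its second projection lies over $G_m$ exactly when $m\ge m^0$, for some $m^0\in P$. Its first projection lies in $O_m(g)$ for a downward closed set of $m$. So the cubes in whose summands it occurs form a union of boxes $[m^0,m]$. This union is contractible if the simplex lies over some $O_m(g)\times G_m$, and is empty otherwise. The claim follows from the theorem on small chains.

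\emph{Step 3: passage to Thom spaces.} If all maps $E(m-e_i)\to E(m)$ in one direction $i$ are isomorphisms, then $\cK(E)$ is acyclic. Indeed, the summands with $m_i=-N$ form a subcomplex, which is acyclic by (\ref{eq_acyclic}). Filter the quotient by $|m|$. Its graded pieces are cubes with isomorphisms in the direction $i$, hence acyclic.

Let $V_{\le m}\subset V_N$ consist of the loops whose $i$-th component has only frequencies $\le m_i$, for all $i$. Let $G_m^i\subset V_N$ be the open set of loops whose $i$-th component contains some frequency $\le m_i$. Then $\bigcap_iG^i_m=B\times G_m$, and the pair $(V_N,\bigcup_iG^i_m)$ retracts onto $(V_{\le m},V_{\le m}\setminus0)$. By Mayer--Vietoris, the functor
\[
E_2(m):=C_*^{S^1}(V_{\le m},V_{\le m}\setminus0)
\]
is quasi-isomorphic to the total complex of the cube $J\mapsto C_*^{S^1}(\bigcap_{i\in J}G^i_m)$, where $J\subset\{1,\dots,n\}$. Each term with $|J|<n$ is constant in some direction. Therefore $H_*(\cK(E_1))\cong H_{*+n}(\cK(E_2))$.

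\emph{Step 4: Euler classes.} We use Sullivan's polynomial forms on singular simplices (\cite{FHT} Section 10). Let $u$ be a closed $2$-form on $\C P^\infty$ representing the Euler class of weight one. On the line bundle of weight $j$, choose a Thom form $\tau_j$ which vanishes on simplices missing the zero section. We can arrange that its restriction to the zero section is exactly $ju$. Indeed, the difference is $d\beta$ on the zero section, and $\beta$ extends to a form vanishing on simplices which miss the zero section.

Let $\tau_m$ be the product of the forms $\tau_j$ over all Fourier coordinates of $V_{\le m}$. It vanishes on simplices on which some coordinate has no zero. By the theorem on small chains, we may use these simplices for $V_{\le m}\setminus0$. By the Thom isomorphism,
\[
c\mapsto\sum_{l\ge0}\Big(\int_c\tau_mu^l\Big)u^{-l}
\]
is a quasi-isomorphism from $E_2(m)$ to $\Q[u^{-1}]$, lowering degrees by $2|m|+2n(N+1)$. The form $\tau_m$ restricts to $m_iu\,\tau_{m-e_i}$ on $V_{\le m-e_i}$. So the structure map $E_2(m-e_i)\to E_2(m)$ corresponds, on the chain level, to multiplication by $m_iu$.

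Define a complex, graded by the same formula as $D(\cC)$ together with $\deg u=-2$, by
\[
K:=\bigoplus_{m\in\Z^n}\cC(m)\otimes\Lambda\otimes\Q[u^{-1}],\qquad d:=\partial+(-1)^{\deg c}\sum_i(\iota_i-m_iu)\,\xi_i\wedge{}.
\]
Match $I$ with the monomial $\pm\prod_{i\notin I}\xi_i$, and let $K^N\subset K$ be the subcomplex spanned by the summands with $m,m-e_I\in P$. Adding up the degree shifts, we have proved
\begin{equation}\label{eq_open}
H^{S^1}_{q+d_N}(W^\circ(h+b),W^\circ(h+a))\cong H_q(K^N).
\end{equation}
Filter by the degree in $\Lambda$ and use (\ref{eq_acyclic}). Only summands with all $m_i\ge-L$ contribute, so
\begin{equation}\label{eq_low}
H_q(K^N)=0\quad\text{for }q<-n(2L+1).
\end{equation}
Those contributing summands which are not in $K^N$ have some $m_i>N$, and hence degree at least $2N-n(2L+1)$. Thus $H_q(K^N)\cong H_q(K)$ for large $N$.

\emph{Step 5: loops with a zero component.} Stratify $V_N$ according to which components vanish identically. A stratum with $p\ge1$ vanishing components has a complex normal bundle of real rank $2p(2N+1)$. Apply (\ref{eq_open}) and (\ref{eq_low}) in dimension $n-p$, to the restriction of $h$ to a face. The part of the pair $(W_N(h+b),W_N(h+a))$ in this stratum has no equivariant homology below degree $(n-p)(2N+1)-n(2L+1)$.

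By the Thom isomorphism, adding the strata in order of increasing $p$ changes nothing in degrees below $d_N+2N-n(2L+1)$. So for large $N$ we may replace $W^\circ$ by $W_N$ in (\ref{eq_open}).

\emph{Step 6: removing $u$.} Since $h>-a$, we have $\cC(m)=0$ for $m\le0$. Taking the coefficient of $u^0$ and reducing modulo $m\wedge\Lambda$ gives a chain map $K\to D(\cC)$. On both sides, divide by the subcomplex of summands having some $m_i<-L$, which is acyclic by (\ref{eq_acyclic}). On the quotients, the filtration by $|m|$ is exhaustive and bounded below. For $m\ne0$ the complex $(\Lambda,m\wedge)$ is exact, so the projection $(\Lambda\otimes\Q[u^{-1}],\,u\,m\wedge)\to\Lambda_m$ is a quasi-isomorphism. Hence so is $K\to D(\cC)$.
\end{proof}

\subsection{Passage to the limit}

The next lemma makes it unnecessary to compare different values of $N$.

\begin{lem}\label{lem_ML}
Consider two functors from a countable poset to finite-dimensional vector spaces. If they are isomorphic on every finite subposet, then they are isomorphic.
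\end{lem}
\begin{proof}
Exhaust the poset by finite sets $\cI_1\subset\cI_2\subset\cdots$. Let $A_j$ be the finite-dimensional space of natural transformations on $\cI_j$. Let $\bar A_j$ be the image of $A_{j'}$ in $A_j$ for $j'\gg j$. It contains an isomorphism, so it suffices to lift each isomorphism in $\bar A_j$ to one in $\bar A_{j+1}$.

Identify the two functors on $\cI_{j'}$ for a large $j'$. Then $\bar A_{j+1}\to\bar A_j$ is a surjection of finite-dimensional algebras, and the isomorphisms are the units. Let $x$ lift a unit. Let $e$ be the projection onto the generalized kernel of $x$ which is a polynomial in $x$. A power of $x$ annihilates $e$, so $e$ maps to zero. Thus $x+e$ is an invertible lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\mathcal H$ consist of the admissible functions $c\ell+c'+h_0$, where $c,c'\in\Q$ and $h_0$ lies in a fixed countable uniformly dense subset of $C_c^\infty(\R^n)$. By Baire's theorem, there is a countable dense subset of $\R_{>0}$ which misses $\Spec(h\circ\mu)$ for all $h\in\mathcal H$. Let $\cI$ be the poset of triples $(h,a',b')$ with $h\in\mathcal H$, with $a'<b'$ in this subset, and with $h>-a'$.

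By Propositions \ref{prop_mean} and \ref{prop_toric} and Lemma \ref{lem_ML}, the functors $\HF^{S^1,[a',b')}_q(h\circ\mu)$ and $H_q(D(\cC_{h,a',b'}))$ on $\cI$ are isomorphic. Fix such an isomorphism for each $q$.

Given $(\Omega,a,b)$, take the direct limit over the triples in $\cI$ with $h|_\Omega<0$, $a'<a$ and $b'<b$. By cofinality, the first functor gives $\SH^{S^1,[a,b)}_q(X_\Omega)$. The open sets $O_m(h+b')$ increase to $B(b:m)\cup U_\Omega$, and similarly for $a$. We obtain isomorphisms
\begin{equation}\label{eq_D}
\begin{gathered}
\SH^{S^1,[a,b)}_*(X_\Omega)\cong H_*(D^{\Omega,[a,b)}),\\
D^{\Omega,[a,b)}:=D\big(m\mapsto C_*(B(b:m)\cup U_\Omega,\,B(a:m)\cup U_\Omega)\big).
\end{gathered}
\end{equation}
They are natural in $(\Omega,a,b)$, since the maps on both sides come from enlarging the indexing set.

By excision, the coefficient system in (\ref{eq_D}) is naturally quasi-isomorphic to the cokernel of the injection
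\[
C_*(U_\Omega(b:m),U_\Omega(a:m))\to C_*(B(b:m),B(a:m)).
\]
The target is acyclic, because $B(a:m)$ and $B(b:m)$ are nonempty and convex for $a>0$. The connecting homomorphism is therefore a natural isomorphism $H_*(D^{\Omega,[a,b)})\cong H_*(C^{\Omega,[a,b)})$.
\end{proof}

\section{Capacities}

\subsection{Definition and a lower bound}

Let $X\subset\C^n$ be a star-shaped domain and let $\delta>0$ be small. We recall two facts from \cite{GH} Sections 3 and 4; see also \cite{Ir} Section 3.2. First, $\SH^{S^1,[\delta,\infty)}_q(X)$ is $\Q$ for $q=n+1,n+3,\dots$, and is zero otherwise. Second, $c_k^{\GH}(X)$ is the infimum of all $b$ such that
\[
\SH^{S^1,[\delta,b)}_{n-1+2k}(X)\to\SH^{S^1,[\delta,\infty)}_{n-1+2k}(X)
\]
is nonzero. Equivalently, it is the infimum of all $b$ such that the map from the latter group to $\SH^{S^1,[b,\infty)}_{n-1+2k}(X)$ is zero. Theorem \ref{thm_main} immediately gives the following.

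\begin{cor}
For a star-shaped toric domain $X_\Omega$, the capacity $c_k^{\GH}(X_\Omega)$ is the infimum of all $b$ such that $H_{n-1+2k}(C^{\Omega,[\delta,b)})\to H_{n-1+2k}(C^{\Omega,[\delta,\infty)})$ is nonzero. In particular, Conjecture 3.3 of \cite{Ir} is true.
\end{cor}

In the next statement $X$ need not be toric, and the $x_i$ need not be commensurable.

\begin{prop}\label{prop_lower}
Let $x\in B$, and let $\psi$ be a compactly supported Hamiltonian diffeomorphism of $\C^n$. If a star-shaped domain $X$ contains $\psi(\mu^{-1}(x))$, then $c_k^{\GH}(X)\ge k\min_ix_i$ for all $k\ge1$.
\end{prop}
\begin{proof}
Take $\delta<\min_ix_i$ small, and choose $\Omega=[0,R-1]^n$ so that $\psi^{-1}(X)\subset X_\Omega$. The map $\SH^{S^1,[\delta,b)}_*(X_\Omega)\to\SH^{S^1,[\delta,b)}_*(X_{\{x\}})$ factors through $\SH^{S^1,[\delta,b)}_*(X)$, naturally in $b$. By (\ref{eq_D}), it suffices to find, in degree $n-1+2k$:
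\begin{itemize}
\item[(i):] a cocycle $\varphi$ on $D^{\{x\},[\delta,\infty)}$ which vanishes on $D^{\{x\},[\delta,b)}$ for $b\le k\min_ix_i$;
\item[(ii):] a cycle $\Gamma$ in $D^{\Omega,[\delta,\infty)}$ with $\varphi(\Gamma)\neq0$.
\end{itemize}
Indeed, $\Gamma$ then gives a generator of $\SH^{S^1,[\delta,\infty)}_{n-1+2k}(X)$, and this generator does not come from the window $[\delta,b)$.

(i): If $m\ge0$ and $|m|=k$, then $m\cdot x\ge k\min_ix_i>\delta$, so the coefficient complex is $C_*(B,B\setminus x)$. Let $o$ be a cocycle representing the orientation class in $H^n(B,B\setminus x)$. Identify $\Lambda^n$ with $\Q$, and write $m!:=\prod_im_i!$. For these $m$ and for $\omega\in\Lambda^{n-1}$, put
\[
\varphi(c\otimes\omega):=o(c)\,\frac{m\wedge\omega}{m!}.
\]
Put $\varphi:=0$ on all other summands. For $m\ge0$ with $|m|=k+1$ and $\omega\in\Lambda^{n-2}$ we have
\[
\sum_{i:\,m_i>0}\frac{(m-e_i)\wedge\xi_i\wedge\omega}{(m-e_i)!}=\frac{m\wedge m\wedge\omega}{m!}=0 .
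\]
Hence $\varphi\circ d=0$. If $b\le k\min_ix_i$, then $x\notin B(b:m)$ for all $m$ in the support of $\varphi$. This gives the required vanishing.

(ii): Take $0<p<\delta/(k+n)$, and let $\sigma$ be the $1$-simplex $[p,R]$. In dimension one, consider the formal series
\[
y:=\sigma_0\,\xi+\sum_{j\ge1}(j-1)!\,u^{j-1}[p]_j,\qquad y':=\sum_{j\ge1}(j-1)!\,u^{j-1}\sigma_j,
\]
where the subscript indicates the summand $m$. Apply the differential $\partial+(-1)^{\deg c}(\iota-mu)\xi$. The sums telescope, and modulo the point $R$ we find $dy=0$ and $dy'=-y$.

Let $\Gamma$ be the coefficient of $u^{k-1}$ in the $n$-fold cross product $y'\times y\times\dots\times y$, reduced modulo $m\wedge\Lambda$. It has degree $n-1+2k$. Modulo chains in $U_\Omega$, its boundary is minus the corresponding coefficient of $y\times\dots\times y$. On the $m$-th summand of that coefficient, the linear function defined by $m$ has the constant value $p|m|<\delta$. So $\Gamma$ is a cycle.

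The only $n$-chain in $\Gamma$ is $\pm(k-1)!\,\sigma^{\times n}\otimes\xi_2\wedge\dots\wedge\xi_n$, at $m=ke_1$. Since $x\in(p,R)^n$, we get $\varphi(\Gamma)=\pm(k-1)!\,k/k!=\pm1$.
\end{proof}

\subsection{Asymptotics for toric domains}

\begin{thm}
Every star-shaped toric domain $X_\Omega\subset\C^n$ satisfies (\ref{eq_intro}) for all $k\ge1$. In particular, $\lim_{k\to\infty}c_k^{\GH}(X_\Omega)/k=\alpha(\Omega)$.
\end{thm}
\begin{proof}
The lower bound follows from Proposition \ref{prop_lower}. For the upper bound we argue as in \cite{Ir} Corollary 3.6. Let $\alpha'>\alpha(\Omega)$ and $p:=(\alpha',\dots,\alpha')$. For large $R$, the convex set
\[
Q:=\mathrm{conv}\{p,Re_1,\dots,Re_n\}+(\R_{\ge0})^n
\]
is disjoint from $\Omega$. The closure $\Omega'$ of $(\R_{\ge0})^n\setminus Q$ defines a concave toric domain containing $X_\Omega$. By \cite{GH} Theorem 1.14,
\[
c_k^{\GH}(X_{\Omega'})=\max\Big\{\min_{x\in Q}m\cdot x\ \Big|\ m\in(\Z_{>0})^n,\ |m|=k+n-1\Big\}\le(k+n-1)\alpha' .\qedhere
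\]
\end{proof}

Both bounds are sharp. The ball of capacity $1$ has $\alpha=1/n$ and $c_k^{\GH}=\lceil k/n\rceil$, so it attains them for $k\equiv0$ and $k\equiv1\pmod n$, respectively.

\subsection{Asymptotics for domains with less symmetry}

The displacement energy of a compact set is the infimum of $\int_0^1(\max G_t-\min G_t)\,dt$ over compactly supported Hamiltonians $G$ whose time-one map displaces it.

\begin{thm}\label{thm_fiber}
Let $F:\C^n\to\R^r$ be involutive, and let $X$ be a star-shaped domain which is a union of fibers of $F$. Suppose that each fiber in $X$ has displacement energy less than $\kappa$. Then there is a constant $C$ such that $c_k^{\GH}(X)\le(k+C)\kappa$ for all $k\ge1$.
\end{thm}
\begin{proof}
For compact $\Omega\subset\Delta$ and $b\in\R$, define a chain complex
\[
\cS^b(\Omega):=\varinjlim_g\ \Big(\prod_N\Big/\bigoplus_N\Big)\ C^{S^1}_{*+d_N}\big(V_N,W_N(g+b)\big).
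\]
Here $g$ runs over continuous functions on $\Delta$ of at most linear growth which are negative on $\Omega$. Admissible functions are cofinal among them. The direct limit and the operation $\prod/\bigoplus$ are exact, so they commute with homology. There are two commuting chain maps: the cap product $u$ with a fixed cocycle generating $H^2(\C P^\infty)$, and the natural map $\tt:\cS^b\to\cS^{b+\kappa}$. We need three properties.

\emph{(a) For $b\le b'$, the map $H_q(\cS^b(\Omega))\to H_q(\cS^{b'}(\Omega))$ is zero if and only if $\SH_q^{S^1,[b,\infty)}(F^{-1}\Omega)\to\SH_q^{S^1,[b',\infty)}(F^{-1}\Omega)$ is zero.}

By Proposition \ref{prop_mean} and finite-dimensionality, both statements say the same thing: for each admissible $h$ negative on $\Omega$ there is such an $h'\ge h$ for which $\HF_q^{S^1,[b,\infty)}(h\circ F)\to\HF_q^{S^1,[b',\infty)}(h'\circ F)$ vanishes. (We add small constants to $h,h'$ to avoid the spectra.)

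\emph{(b) The total complex of $\cS^b(\Omega_1\cup\Omega_2)\to\cS^b(\Omega_1)\oplus\cS^b(\Omega_2)\to\cS^b(\Omega_1\cap\Omega_2)$ is acyclic.}

The operations $\min$ and $\max$ on functions correspond to intersection and union of the open sets $W_N$. So it suffices to check that, for $g_i$ negative on $\Omega_i$, the functions $\min(g_1,g_2)$ are cofinal for $\Omega_1\cup\Omega_2$ and the functions $\max(g_1,g_2)$ are cofinal for $\Omega_1\cap\Omega_2$. The first is clear. For the second, let $g<-\ep$ on $\Omega_1\cap\Omega_2$. Take neighborhoods $O_i$ of $\Omega_i$ with $g<-\ep$ on $O_1\cap O_2$. Then take $g_i\ge-\ep$, negative on $\Omega_i$, with $g_i\ge g$ outside $O_i$. We get $\max(g_1,g_2)\ge g$.

\emph{(c) If $F^{-1}\Omega$ has displacement energy less than $\kappa$, then on $H_*(\cS(\Omega))$ one has $\tt(\ker u)=0$ and $\operatorname{im}\tt\subset\operatorname{im}u$.}

By the Gysin sequence, it suffices to show that $\tt$ vanishes in the non-equivariant version of $H_*(\cS(\Omega))$. We use the classical displacement argument (cf.\ \cite{FHW}). Let $h$ be admissible and negative on $\Omega$. Choose $\ep>0$, a bounded open neighborhood $O$ of $F^{-1}\Omega$ on which $h\circ F<-\ep$, and a Hamiltonian $G$ of energy less than $\kappa$ which displaces $O$ and vanishes near $t=0,1$. Put
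\[
H:=R\chi+\rho-\ep .
\]
Here $0\le\chi\le1$, with $\chi=0$ on $F^{-1}\Omega$ and $\chi=1$ outside a compact subset of $O$. The function $\rho\ge0$ is radial and admissible, has the same slope as $h\circ F$, and vanishes on a ball containing $O$ and the support of $G$. For large $R$ we have $H\ge h\circ F$. Define
\[
H'_t:=H+G_t\circ(\phi_H^t)^{-1}-\int_0^1\min G_{t'}\,dt' .
\]
Then $\A_H\ge\A_{H'}\ge\A_H-\kappa$, and $H'$ generates $\phi_H^t\phi_G^t$. Since $\phi_H^1$ preserves $O$ and $\phi_G^1$ displaces it, the fixed points of $\phi^1_H\phi^1_G$ are fixed points of $\phi_G^1$ in the ball but outside $O$, or fixed points of $\phi^1_\rho$ outside the ball. Their actions are at most $C_0-R$, with $C_0$ independent of $R$.

Take $R>C_0-b$. By Lemma \ref{lem_spec}, the pair $(V_N,V_N\cap\{\A_{H'}<b\})$ is acyclic for large $N$. Choose an admissible $h'\ge h$, negative on $\Omega$, with $h'\circ F\ge H$. Then
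\[
\{\A_{h\circ F}<b\}\subset\{\A_{H'}<b\}\subset\{\A_{h'\circ F}<b+\kappa\}.
\]
By the zigzags in the proof of Proposition \ref{prop_mean}, the map $H_*(V_N,W_N(h+b))\to H_*(V_N,W_N(h'+b+\kappa))$ is zero for large $N$. This proves (c).

Now let $T_k^b(\Omega)$ be the mapping cone of
\[
\Theta:\bigoplus_{i=0}^{k-1}\cS^{b+i\kappa}_{*+2i}(\Omega)\to\bigoplus_{i=0}^{k-1}\cS^{b+i\kappa}_{*+2i-2}(\Omega),\qquad (y_i)_i\mapsto(uy_i-\tt y_{i-1})_i,
\]
where $y_{-1}:=0$. We claim that in the situation of (c), $\tt^2$ vanishes on $H_*(T_k^b(\Omega))$ for all $k$ and $b$.

Suppose that $(y_i)$ is in the kernel of $\Theta$ on homology. Then $uy_0=0$, so $\tt y_0=0$, so $uy_1=0$, and so on. Thus $\tt$ annihilates the kernel. Given homology classes $(w_i)$, the equations $uy_i=\tt(w_i+y_{i-1})$ can be solved one after another. Thus $\tt$ annihilates the cokernel. The claim follows.

Since $F$ is proper, $F(X)$ is a finite union of compact sets $\Omega_1,\dots,\Omega_p$ whose preimages have displacement energy less than $\kappa$. The same bound holds for their compact subsets. By (b), the cones $T_k^b$ have Mayer--Vietoris sequences which commute with $\tt$. Induction on $j$ shows that $\tt^{2j}$ vanishes on $H_*(T_k^b(\Omega))$ for every compact $\Omega\subset\Omega_1\cup\dots\cup\Omega_j$. So $\tt^{2p}$ annihilates the kernel of $\Theta$ on homology for $\Omega=F(X)$, and $p$ does not depend on $k$.

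Finally, let $y\in H_{n-1+2k}(\cS^\delta(F(X)))$. By (a) with $b=b'=\delta$, we have $H_{n-1}(\cS^\delta(F(X)))=0$, so $u^ky=0$. Hence the classes $y_i:=\tt^iu^{k-1-i}y$ form an element of the kernel of $\Theta$. Therefore $\tt^{2p+k-1}y=\tt^{2p}y_{k-1}=0$. Using (a) again, we obtain $c_k^{\GH}(X)\le\delta+(k+2p-1)\kappa$.
\end{proof}

For $x\in(\R_{\ge0})^{n-1}$, let $T(x)\subset\C^{n-1}$ be the set where $\pi|z_i|^2=x_i$ for all $i<n$.

\begin{thm}\label{thm_one}
Let $X\subset\C^n$ be a star-shaped domain which is invariant under rotations of each of $z_1,\dots,z_{n-1}$. Put
\[
\alpha(X):=\sup\ \min\{x_1,\dots,x_{n-1},\operatorname{area}(D)\},
\]
where the supremum is over $x\in(\R_{>0})^{n-1}$ and smoothly bounded closed discs $D\subset\C$ with $T(x)\times\partial D\subset X$. Then $c_k^{\GH}(X)\ge k\,\alpha(X)$ for all $k\ge1$, and
\[
\lim_{k\to\infty}\frac{c_k^{\GH}(X)}{k}=\alpha(X).
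\]
\end{thm}
\begin{proof}
The torus $T(x)\times\partial D$ is the image of $\mu^{-1}(x,\operatorname{area}(D))$ under a compactly supported Hamiltonian diffeomorphism. So the lower bound follows from Proposition \ref{prop_lower}.

Choose a smooth invariant function $f$ such that $X=\{f\le0\}$ and $f=\pi|z|^2$ outside a compact set. Then $F:=(\mu_1,\dots,\mu_{n-1},f)$ is involutive, and $X$ is a union of fibers of $F$. Each of these lies in a set $T(x)\times Y_x$, where $Y_x:=\{z\in\C\mid T(x)\times\{z\}\subset X\}$. By Theorem \ref{thm_fiber}, it suffices to show that $T(x)\times Y_x$ has displacement energy less than $\kappa$, for every $\kappa>\alpha(X)$.

We use that a disjoint union of finitely many closed discs in $\C$, each of area less than $\kappa$, has displacement energy less than $\kappa$. Indeed, the discs can be moved far apart by a Hamiltonian diffeomorphism, and then displaced by nonnegative Hamiltonians with disjoint supports and values less than $\kappa$. After cutting off, the same bound holds for the product of such a union with any compact set.

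This settles the case where some $x_i<\kappa$. Suppose now that all $x_i\ge\kappa$. Take $\lambda>1$ with $\alpha(\lambda X)=\lambda^2\alpha(X)<\kappa$. Since $X$ lies in the interior of $\lambda X$, there is a compact surface $Y'\supset Y_x$ in $\C$, with smooth boundary, such that $T(x)\times Y'\subset\lambda X$. By the definition of $\alpha(\lambda X)$, each boundary circle of $Y'$ bounds a disc of area less than $\kappa$. The outermost of these discs are disjoint and cover $Y_x$, which finishes the proof.
\end{proof}

\end{document}
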